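\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\hh{\mathbb{H}}
\def\dd{\textup{d}}
\def\one{\mathbf{1}}
\def\cA{\mathscr{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\oK{\overline{K}}
\def\oM{\overline{M}}

\title[Sharp concentration bounds for the Ising model]{Sharp concentration bounds and entropy estimation for the Ising model at phase coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants, the optimal bounded-difference inequality for the plus phase of the Ising model on $\zz^d$, for every $d\geq 2$ and every temperature below the critical one. It is the sum of a Gaussian term and a droplet term, and it is sharp for every choice of the oscillations of the observable. In particular, the best stretched-exponential exponent is $2-2/d$. We also prove a concentration inequality at the critical temperature, and we bound the fluctuations of the plug-in and hitting-time entropy estimators throughout the coexistence region.
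\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a stationary random field on $\zz^d$ is observed in a cube, and that its entropy has to be estimated from this sample. For one-dimensional Gibbs measures, Chazottes and Maldonado \cite{CM} bounded the fluctuations of the plug-in and hitting-time estimators for every sample size. Their tool, adapted from \cite{CMS}, is the Gaussian concentration bound
\begin{equation}\label{gcb}
\mu\big\{|K-\ee K|\geq t\big\}\leq 2\exp\big(-c\,t^2/\|\delta K\|_2^2\big).
\end{equation}
Here $K$ is an arbitrary function of the sample and $\delta K$ is the vector of its single-site oscillations. This generality is needed because entropy estimators are not ergodic sums. We ask what replaces \eqref{gcb} in the presence of a phase transition, and we answer the question for the Ising model.

K\"ulske \cite{Kul} proved \eqref{gcb} in any dimension under Dobrushin's uniqueness condition. For the Ising model it is now known for all $\beta<\beta_c$, see \cite{CGT} and the logarithmic Sobolev inequality of \cite{BD}. It fails for $\beta\geq\beta_c$. To our knowledge, the best substitute so far is due to Chazottes, Collet, K\"ulske and Redig \cite{CCKR}. For sufficiently large $\beta$, they proved that the plus phase satisfies a bound in which $(t/\|\delta K\|_2)^2$ is replaced by $(t/\|\delta K\|_2)^\varrho$, for some $\varrho=\varrho(\beta)\in(0,1)$. Many applications are developed in \cite{CCR}. This left open both the true form of the inequality and its validity up to $\beta_c$.

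Much more is known about one observable, the magnetization in a cube. Its large deviations are of surface order \cite{Sch,Pis} and are produced by a droplet of the opposite phase \cite{Bod1,CP}. In the plane, the passage from Gaussian fluctuations to droplet formation is described precisely in \cite{IS,BCK}.

We show that these two mechanisms account for the fluctuations of all observables. For every $d\geq 2$, every $\beta>\beta_c$ and every local function $K$, we obtain
\begin{equation}\label{intro}
\mu^+_\beta\big\{|K-\ee K|\geq t\big\}\leq
2\exp\bigg(-c\min\bigg\{\frac{t^2}{\|\delta K\|_2^2},\Big(\frac{t}{\|\delta K\|_\infty}\Big)^{\frac{d-1}{d}}\bigg\}\bigg).
\end{equation}
The bound of \cite{CCKR} holds for all $\beta>\beta_c$ with $\varrho=2-2/d$, and with no larger exponent.

Both statements follow from our main result, Theorem \ref{main}. For each prescribed vector of oscillations, it gives the largest possible moments of $K-\ee K$ up to constants. Theorem \ref{critical} covers $\beta\leq\beta_c$; at the critical point of the planar model it gives tails of the form $\exp(-ct^{16})$. Theorems \ref{plugin} and \ref{hitting} concern entropy estimators.

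The proof has two parts. First, the FKG inequality reduces arbitrary observables to linear ones (Theorem \ref{comparison}). Second, we treat linear observables by Talagrand's convex distance inequality \cite{Tal}. The plus phase is not a finitary factor of independent variables \cite{BS}, so the method of \cite{CGT} does not apply. However, in the random-cluster representation, the event that a site lies in a \emph{finite} cluster can be certified by finitely many independent variables, and such one-sided certificates are enough. We build them from the Glauber dynamics, using ideas from \cite{MO,HS,Ott}. We can reach $\beta_c$ thanks to the theorems of Pisztora \cite{Pis}, Bodineau \cite{Bod2}, and Duminil-Copin, Goswami and Raoufi \cite{DGR}.

Section \ref{setting} collects the definitions and the known results that we use. The concentration inequalities are proved in Section \ref{ineq} and applied to entropy estimators in Section \ref{estimators}. The certificates are constructed in the appendix.

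\section{Setting}\label{setting}

Throughout, $d\geq2$. The letters $c,C$ denote positive constants that depend only on $d$ and $\beta$ and may change from line to line.

\subsection{Notations and definitions}

Distances and diameters refer to the supremum norm. The word \emph{connected} refers to nearest-neighbour edges, and \emph{$*$-connected} to steps of length one in the supremum norm. We set $\Lambda_n=\{0,\ldots,n-1\}^d$, $B_r(x)=x+\{-r,\ldots,r\}^d$ and $B_r=B_r(0)$. The edges of a cube are those with both endpoints in it. For a finite $V\subset\zz^d$, let $\partial V$ be the set of edges with exactly one endpoint in $V$. The isoperimetric inequality reads
\begin{equation}\label{iso}
|\partial V|\geq 2d\,|V|^{(d-1)/d}.
\end{equation}

Let $\Omega=\{-1,1\}^{\zz^d}$. A function $K:\Omega\to\rr$ is \emph{local} if it depends on finitely many spins. Its oscillation at $x$ is
\[
\delta_x(K)=\sup\big\{|K(\sigma)-K(\sigma')| : \sigma_y=\sigma'_y\text{ for all }y\neq x\big\},
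\]
and $\delta K=(\delta_x(K))_x$. A \emph{weight} is a finitely supported function $a:\zz^d\to[0,\infty)$. We write $\|a\|_q$ for its $\ell^q$ norm, and
\[
a(V)=\sum_{x\in V}a_x,\qquad M_a(\sigma)=\sum_x a_x\sigma_x .
\]
Let $\cL(a)$ be the set of local functions with $\delta_x(K)\leq a_x$ for all $x$. It contains $M_a/2$. A bar denotes centering: $\oK=K-\ee K$.

\subsection{Gibbs measures}

We refer to \cite{FV} for background. Consider the nearest-neighbour Ising model with Boltzmann weight $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+u\sum_x\sigma_x)$. Let $m(u)$ be the mean of $\sigma_0$ in the infinite-volume state with plus boundary condition. For $u=0$ we call this state $\mu=\mu_\beta^+$, and $\ee$ is the corresponding expectation.

By the FKG inequality, $\mu$ is \emph{positively associated}: any two nondecreasing local functions have nonnegative covariance. For $\beta>\beta_c$ one has $m(0)>0$. For $\beta\leq\beta_c$ the Gibbs measure is unique, hence invariant under $\sigma\mapsto-\sigma$ (see \cite{ADS} and its references for $\beta=\beta_c$).

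We use two consequences of the DLR equations. First, if $\mu^V$ is the image of $\mu$ under the flip of all spins in a finite set $V$, then
\begin{equation}\label{flip}
\mu^V\leq e^{2\beta|\partial V|}\,\mu .
\end{equation}
Second, if $[w]$ is the cylinder of a pattern $w\in\{-1,1\}^{\Lambda_n}$, then almost surely
\begin{equation}\label{decouple}
e^{-Cn^{d-1}}\leq\frac{\mu([w]\mid\sigma_y,\ y\notin\Lambda_n)}{\mu([w])}\leq e^{Cn^{d-1}}.
\end{equation}

\subsection{Entropy}

The block entropies of $\mu$ are $H_n=-\sum_w\mu([w])\log\mu([w])$, where $w$ runs over the patterns on $\Lambda_n$. The entropy is $h(\mu)=\lim_n H_n/n^d$. Tiling a large cube by translates of $\Lambda_n$, and using the chain rule and \eqref{decouple}, we get
\begin{equation}\label{blockbias}
0\leq \frac{H_n}{n^d}-h(\mu)\leq \frac Cn .
\end{equation}

\subsection{The random-cluster model}

Let $p=1-e^{-2\beta}$. For a cube $B$, let $\phi^1_B$ and $\phi^0_B$ be the wired and free random-cluster measures on the edges of $B$, with edge parameter $p$ and cluster weight $2$. Let $\phi=\lim_r\phi^1_{B_r}$; see \cite{Gri}. The restriction of $\phi$ to $B$ lies stochastically between $\phi_B^0$ and $\phi_B^1$. Given all the other edges, an edge is closed with probability at least $1-p$. One obtains $\mu$ from a sample $\omega$ of $\phi$ by giving the sign $+$ to the infinite clusters and independent fair signs to the finite ones.

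The following two results hold for every $\beta>\beta_c$.
\begin{itemize}
\item[(F1)] For every edge $e$ containing the origin, $\phi^1_{B_r}\{e\text{ is open}\}-\phi^0_{B_r}\{e\text{ is open}\}\leq Ce^{-cr}$.
\item[(F2)] With $\phi$-probability at least $1-Ce^{-cr}$, the restriction of $\omega$ to $\Lambda_r$ has a cluster touching all the faces, and all its other clusters have diameter less than $r/20$.
\end{itemize}
For $d\geq3$, (F1) is the exponential mixing theorem of \cite{DGR}. Statement (F2) is proved in \cite{Pis} above the slab threshold, and this threshold equals $\beta_c$ by \cite{Bod2}. For $d=2$, both follow by planar duality from exponential decay in the subcritical phase \cite{ABF}; see \cite{CoM} for (F2).

\section{A sharp moment inequality and its general consequences}\label{ineq}

\subsection{Reduction to linear observables}

Under positive association, linear observables have the largest fluctuations, up to a factor of two.

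\begin{thm}\label{comparison}
Consider any positively associated probability measure on $\Omega$. For every weight $a$, every $K\in\cL(a)$ and every convex $f:\rr\to\rr$,
\[
\ee f(\oK)\leq\tfrac12\,\ee f(\oM_a)+\tfrac12\,\ee f(-\oM_a).
\]
In particular, $\|\oK\|_{L^s}\leq\|\oM_a\|_{L^s}$ for all $s\geq1$.
\end{thm}

\begin{proof}
The functions $U=\oM_a/2+\oK$ and $U'=\oM_a/2-\oK$ are centered and nondecreasing, and their sum is $\oM_a$. If $f'$ is the right derivative of $f$, then $f'(U)$ is also nondecreasing. Convexity and association give
\[
\ee f(\oM_a)\geq\ee f(U)+\ee\big(f'(U)\,U'\big)\geq\ee f(U).
\]
The same argument, applied to $t\mapsto f(-t)$ and $U'$, gives $\ee f(-\oM_a)\geq\ee f(-U')$. Since $\oK$ is the average of $U$ and $-U'$, the result follows by convexity.
\end{proof}

For $f(t)=t^2$ this is a form of Newman's covariance inequality \cite{New}. The comparison between $U$ and $U+U'$ is of a type familiar in the theory of convex orders, see \cite{DDR}.

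\subsection{The moment inequality}

Let $a$ be a weight and let $a_1^*\geq a_2^*\geq\cdots$ be its entries in nonincreasing order. For $s\geq1$, define
\[
\cD_a(s)=\max\big\{a(V): V\text{ finite},\ |\partial V|\leq 2ds\big\},
\qquad
\Phi_a(s)=\Big(s\sum_{j>s}(a_j^*)^2\Big)^{1/2}+\cD_a(s).
\]
Thus $\cD_a(s)$ is the largest weight that can be covered by droplets of total surface at most $2ds$.

\begin{thm}\label{main}
Let $d\geq2$ and $\beta>\beta_c$. There exist $c,C>0$ such that, for every weight $a$ and every $s\geq2$,
\[
c\,\Phi_a(s)\ \leq\ \sup_{K\in\cL(a)}\|K-\ee K\|_{L^s(\mu_\beta^+)}\ \leq\ C\,\Phi_a(s).
\]
The lower bound holds with $K=M_a/2$.
\end{thm}

Here is the idea for the upper bound. Every large finite cluster is enclosed by a contour, and it stays finite as long as the randomness near this contour is unchanged. Talagrand's inequality then bounds the fluctuations in terms of a sum of squares of enclosed weights. That sum has heavy tails, and using it directly loses powers of $s$. We therefore remove the heaviest contours, up to a total size of order $s$. They contribute at most $C\cD_a(s)$. With probability $1-e^{-s}$, the sum of squares over the remaining contours is at most $C\|a\|_2^2$, with no dependence on $s$.

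We need two lemmas. The first rests on a discrete version of Gustin's boxing inequality.

\begin{lemma}\label{doubling}
For every weight $a$ and every $s\geq1$, one has $\cD_a(2s)\leq C\,\cD_a(s)$.
\end{lemma}

\begin{proof}
Let $V$ be finite with $|\partial V|\leq4ds$. The maximal dyadic cubes in which $V$ has density at least $1/2$ cover $V$. In their dyadic parents, the density of $V$ lies in $[2^{-d-1},1/2)$. Keep the maximal parents. They are disjoint and cover $V$. By the isoperimetric inequality within a cube, such a parent of side $r$ contains at least $cr^{d-1}$ edges of $\partial V$. Hence their sides satisfy $\sum_i r_i^{d-1}\leq Cs$.

At most $C$ of these cubes have $r_i^{d-1}>s$. Each of them can be cut into a bounded number of dyadic cubes with $r^{d-1}\leq s$. All the cubes can then be arranged in a bounded number of groups, each with $\sum r^{d-1}\leq s$. The union of a group has at most $2ds$ boundary edges, so its weight is at most $\cD_a(s)$.
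\end{proof}

The second lemma provides the contours and is proved in the appendix. Let $\hh=\zz^d\times\{0,1,2,\ldots\}$. Let $\cA$ be the family of finite $*$-connected subsets of $\hh$ that meet $\zz^d\times\{0\}$.

\begin{lemma}\label{contours}
Let $\beta>\beta_c$. There exist an integer $\ell$, a number $\theta>0$ and finite sets $V(\gamma)\subset\zz^d$, $\gamma\in\cA$, such that
\begin{itemize}
\item[(i)] $|\partial V(\gamma)|\leq C|\gamma|$ for all $\gamma$, and $\sum_{\gamma:\,x\in V(\gamma)}|V(\gamma)|\,(e\theta)^{|\gamma|}\leq C$ for all $x$.
\end{itemize}
Moreover, there are independent random variables $\xi=(\xi_b)_{b\in\hh}$ with values in Polish spaces, a configuration $\omega(\xi)$ with law $\phi$, and a family $\Gamma(\xi)\subset\cA$ of pairwise disjoint sets, with the following properties. In \textup{(iii)} and \textup{(iv)}, $\xi$ and $\xi'$ range over a set of full measure, and $b(x)=(\lfloor x/\ell\rfloor,0)$.
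\begin{itemize}
\item[(ii)] Distinct $\gamma_1,\ldots,\gamma_k\in\cA$ all belong to $\Gamma$ with probability at most $\prod_i\theta^{|\gamma_i|}$.
\item[(iii)] Every finite cluster of $\omega(\xi)$ of diameter at least $\ell$ is contained in $V(\gamma)$ for some $\gamma\in\Gamma(\xi)$.
\item[(iv)] Let $x$ lie in a finite cluster of $\omega(\xi)$. Suppose that $\xi'$ agrees with $\xi$ within distance $5$ of $b(x)$, and within distance $5$ of each $\gamma\in\Gamma(\xi)$ with $x\in V(\gamma)$. Then $x$ lies in a finite cluster of $\omega(\xi')$.
\end{itemize}
\end{lemma}

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal} in the following form. Let $A,A'$ be events for $\xi$, and let $t>0$. Suppose that for every $\xi\in A'$ there is a finitely supported $\alpha\geq0$, with $\|\alpha\|_2\leq1$, such that $\sum_b\alpha_b\one\{\xi_b\neq\xi'_b\}\geq t$ for all $\xi'\in A$. Then
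\begin{equation}\label{talagrand}
\pp(A)\,\pp(A')\leq e^{-t^2/4}.
\end{equation}
To deduce this from the statement for finite products, one may assume that $A$ is compact. One then applies that statement to the projections of $A$ on larger and larger finite sets of coordinates. These projections have measure at least $\pp(A)$, and the convex distances to them are nondecreasing.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a nonzero weight $a$ and put $T(s)=\sqrt s\,\|a\|_2+\cD_a(s)$ for $s\geq1$. The random-cluster representation gives $M_a=\|a\|_1-Z+X$, where
\[
Z=\sum_{\cC}a(\cC),\qquad X=\sum_{\cC}\varepsilon_{\cC}\,a(\cC).
\]
Here $\cC$ runs over the finite clusters of $\omega(\xi)$ and, given $\xi$, the $\varepsilon_\cC$ are independent fair signs.

\smallskip
\emph{Step 1: removing the heaviest contours.} Let $w(\gamma)=a(V(\gamma))^2$. This function takes finitely many values. For $u>0$, set
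\[
Y(u)=\sum_{\gamma\in\Gamma:\,w(\gamma)\geq u}|\gamma|,
\qquad
\lambda(u)=\sum_{\gamma\in\cA:\,w(\gamma)\geq u}(e\theta)^{|\gamma|}.
\]
By the Cauchy--Schwarz inequality and (i),
\begin{equation}\label{intlambda}
\int_0^\infty\lambda(u)\,\dd u=\sum_{\gamma\in\cA}w(\gamma)(e\theta)^{|\gamma|}
\leq\sum_xa_x^2\sum_{\gamma:\,x\in V(\gamma)}|V(\gamma)|(e\theta)^{|\gamma|}\leq C\|a\|_2^2 .
\end{equation}
Expanding the product and using (ii), we get
\[
\ee\, e^{Y(u)}=\ee\prod_{\gamma\in\cA:\,w(\gamma)\geq u}\big(1+(e^{|\gamma|}-1)\one\{\gamma\in\Gamma\}\big)\leq e^{\lambda(u)}.
\]
The families $\{w\geq u\}$ are nested and finite in number. For each integer $j\geq1$, apply Markov's inequality to the largest one with $\lambda(u)\leq j$. We find that, outside an event of probability at most $e^{-j-s}$, one has $Y(u)\leq2j+s$ whenever $\lambda(u)\leq j$. Summing over $j$, we see that the event
\[
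G_s=\big\{Y(u)\leq2\lambda(u)+s+2\ \text{ for all }u>0\big\}
\]
has probability at least $1-e^{-s}$.

On $G_s$, only finitely many $\gamma\in\Gamma$ have $w(\gamma)>0$. Let $\Gamma_1$ consist of those with $Y(w(\gamma))\leq2s+4$, and let $\Gamma_2$ consist of the others. Put $V_1=\bigcup_{\gamma\in\Gamma_1}V(\gamma)$. We have $\sum_{\gamma\in\Gamma_1}|\gamma|\leq2s+4$, so $|\partial V_1|\leq Cs$ by (i). Lemma \ref{doubling} gives
\begin{equation}\label{heavy}
a(V_1)\leq C\,\cD_a(s).
\end{equation}
If some $\gamma\in\Gamma_2$ has $w(\gamma)\geq u$, then $Y(u)>2s+4$. On $G_s$ this forces $Y(u)\leq4\lambda(u)$. By \eqref{intlambda},
\begin{equation}\label{light}
\sum_{\gamma\in\Gamma_2}|\gamma|\,a(V(\gamma))^2
=\int_0^\infty\sum_{\gamma\in\Gamma_2:\,w(\gamma)\geq u}|\gamma|\ \dd u
\leq4\int_0^\infty\lambda(u)\,\dd u\leq C\|a\|_2^2 .
\end{equation}

\smallskip
\emph{Step 2: fluctuations of $Z$.} For $\xi\in G_s$ and $b\in\hh$, define
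\[
\alpha_b=\sum_{x:\ \mathrm{dist}(b,b(x))\leq5}a_x\ +\sum_{\gamma\in\Gamma_2:\ \mathrm{dist}(b,\gamma)\leq5}a(V(\gamma)).
\]
The members of $\Gamma_2$ are disjoint, so each $\alpha_b$ is a sum of at most $C$ terms. A site $x$ appears in at most $C$ of these sums, and a contour $\gamma$ in at most $C|\gamma|$. Hence $\|\alpha\|_2\leq C\|a\|_2$ by \eqref{light}.

Let $x\notin V_1$, with $a_x>0$, lie in a finite cluster of $\omega(\xi)$ and in an infinite cluster of $\omega(\xi')$. By (iv), $a_x$ is counted in $\alpha_b$ for some $b$ with $\xi_b\neq\xi'_b$. Therefore
\[
Z(\xi)-Z(\xi')\leq a(V_1)+\sum_b\alpha_b\one\{\xi_b\neq\xi'_b\}.
\]
Now use \eqref{heavy}, and \eqref{talagrand} with $t=2\sqrt s$. For a large enough constant $C_1$ and every real $z$, we obtain
\[
\pp\{Z\leq z\}\ \pp\big(\{Z\geq z+C_1T(s)\}\cap G_s\big)\leq e^{-s}.
\]
Let $z_0$ be a median of $Z$. The choice $z=z_0$ gives $\pp\{Z\geq z_0+C_1T(s)\}\leq3e^{-s}$. For $z=z_0-C_1T(s)$, the second factor is at least $1/2-1/e>1/8$. Hence $\pp\{Z\leq z_0-C_1T(s)\}\leq8e^{-s}$.

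\smallskip
\emph{Step 3: fluctuations of $X$.} Fix $\xi\in G_s$. The clusters contained in $V_1$ contribute at most $a(V_1)$ to $|X|$. By (iii), any other finite cluster of positive weight either has at most $\ell^d$ sites or is contained in $V(\gamma)$ for some $\gamma\in\Gamma_2$. Since clusters are disjoint,
\[
\sum_{\cC\not\subset V_1}a(\cC)^2\leq\ell^d\|a\|_2^2+\sum_{\gamma\in\Gamma_2}a(V(\gamma))^2\leq C\|a\|_2^2 .
\]
Apply Hoeffding's inequality conditionally on $\xi$, and add $\pp(G_s^c)$. After increasing $C_1$, we get $\pp\{|X|\geq C_1T(s)\}\leq3e^{-s}$.

\smallskip
\emph{Step 4: the upper bound.} Let $R=|M_a-\|a\|_1+z_0|$. We have shown that $\pp\{R>2C_1T(s)\}\leq14e^{-s}$ for all $s\geq1$. Lemma \ref{doubling} gives $T(js)\leq Cj^CT(s)$ for $j\geq1$. By Minkowski's inequality,
\[
\|R\|_{L^s}\leq2C_1T(s)+2C_1\sum_{j\geq1}T((j+1)s)\,(14e^{-js})^{1/s}\leq C\,T(s).
\]
Thus, for every weight $a$,
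\begin{equation}\label{linear}
\|\oM_a\|_{L^s}\leq C\big(\sqrt s\,\|a\|_2+\cD_a(s)\big).
\end{equation}
Let $J$ be a set of $\lfloor s\rfloor$ sites carrying the largest entries of $a$. Since $|\partial J|\leq2ds$, we have $|\oM_{a\one_J}|\leq2a(J)\leq2\cD_a(s)$. Applying \eqref{linear} to $a\one_{J^c}$ gives $\|\oM_a\|_{L^s}\leq C\Phi_a(s)$. Theorem \ref{comparison} extends this bound to all of $\cL(a)$.

\smallskip
\emph{Step 5: the lower bound.} Let $|\partial V|\leq2ds$. Under $\mu^V$, the function $\oM_a$ has mean $-2m(0)a(V)$. By \eqref{flip},
\[
\|\oM_a\|_{L^s(\mu)}\geq e^{-4d\beta}\,\|\oM_a\|_{L^s(\mu^V)}\geq2e^{-4d\beta}m(0)\,a(V).
\]
Hence $\|\oM_a\|_{L^s}\geq c\,\cD_a(s)$.

Next, obtain $\sigma'$ from $\sigma$ by resampling the spins at even sites given those at odd sites. Given the odd spins, the variables $\sigma_x-\sigma'_x$, for $x$ even, are independent and symmetric, and their absolute values have mean at least $c$. Let $(\varepsilon_x)$ be independent fair signs. Jensen's inequality gives
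\[
2\|\oM_a\|_{L^s}\geq\|M_a(\sigma)-M_a(\sigma')\|_{L^s}\geq c\,\Big\|\sum_{x\text{ even}}a_x\varepsilon_x\Big\|_{L^s}.
\]
The same holds for odd sites, so $\|\oM_a\|_{L^s}\geq c\|\sum_xa_x\varepsilon_x\|_{L^s}$. By Hitczenko's estimate for Rademacher sums \cite{Hit}, the last norm is at least $c\,(s\sum_{j>s}(a_j^*)^2)^{1/2}$.
\end{proof}

\subsection{General consequences}

We first turn the moment bounds into deviation bounds.

\begin{coro}\label{tails}
Let $\beta>\beta_c$. For every nonconstant local $K$ and every $t>0$, inequality \eqref{intro} holds, and
\begin{equation}\label{stretched}
\mu\big\{|K-\ee K|\geq t\big\}\leq2\exp\Big(-c\,\big(t/\|\delta K\|_2\big)^{2-2/d}\Big).
\end{equation}
Moreover, $\mathrm{Var}(K)\leq C\|\delta K\|_2^2$.
\end{coro}

\begin{proof}
Let $a=\delta K$. By \eqref{iso}, a set with $|\partial V|\leq2ds$ has at most $s^{d/(d-1)}$ sites. Hence
\[
\Phi_a(s)\leq\sqrt s\,\|a\|_2+s^{\frac d{d-1}}\|a\|_\infty
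\qquad\text{and}\qquad
\Phi_a(s)\leq2s^{\frac d{2(d-1)}}\|a\|_2 .
\]
For $s\geq2$, Markov's inequality gives $\mu\{|\oK|\geq eC\Phi_a(s)\}\leq e^{-s}$. Take for $s$ a small multiple of the minimum in \eqref{intro}, respectively of $(t/\|a\|_2)^{2-2/d}$. If $s\geq 2$, then $eC\Phi_a(s)\leq t$. If $s<2$, then $2e^{-s/3}>1$. In both cases $\mu\{|\oK|\geq t\}\leq2e^{-s/3}$. The variance bound is the case $s=2$ of Theorem \ref{main}.
\end{proof}

Neither deviation bound can be improved, apart from the constants.

\begin{coro}\label{sharp}
Let $\beta>\beta_c$ and $N=n^d$. There is $c_0>0$ such that, for all $n$ and all $\sqrt N\leq t\leq c_0N$,
\[
\mu\Big\{\Big|\sum_{x\in\Lambda_n}\sigma_x-m(0)N\Big|\geq t\Big\}\geq\exp\Big(-C\min\big\{t^2/N,\ t^{(d-1)/d}\big\}\Big).
\]
In particular, \eqref{stretched} is false with any exponent larger than $2-2/d$.
\end{coro}

\begin{proof}
Lemma \ref{doubling} gives $\Phi_a(2s)\leq C\Phi_a(s)$. By Theorem \ref{main} and the Paley--Zygmund inequality applied to $|\oM_a|^s$,
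\[
\mu\big\{|\oM_a|\geq c\,\Phi_a(s)\big\}\geq e^{-Cs}\qquad(s\geq2).
\]
For $a=\one_{\Lambda_n}$ and $s\leq N/2$, taking for $V$ a subcube shows that
\[
\Phi_a(s)\geq c\big(\sqrt{sN}+\min\{s^{d/(d-1)},N\}\big).
\]
Choose $s=C_2\min\{t^2/N,t^{(d-1)/d}\}$, with $C_2$ large and then $c_0$ small. This proves the first claim. For the second, take $t=c_0N$ and let $n\to\infty$.
\end{proof}

Theorem \ref{comparison} also handles the remaining temperatures. There, concentration is governed by the magnetization curve $u\mapsto m(u)$.

\begin{thm}\label{critical}
Let $d\geq2$ and $\beta\leq\beta_c$. For every local $K$,
\begin{equation}\label{thermo}
\log\ee\,e^{K-\ee K}\leq\sum_x\int_0^{\delta_x(K)}m(u)\,\dd u .
\end{equation}
In particular, at $\beta=\beta_c$,
\[
\mu\big\{|K-\ee K|\geq t\big\}\leq
\begin{cases}
2\exp\big(-c\,(t/\|\delta K\|_{16/15})^{16}\big)&\text{if }d=2,\\
2\exp\big(-c\,(t/\|\delta K\|_{4/3})^{4}\big)&\text{if }d\geq5.
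\end{cases}
\]
\end{thm}

\begin{proof}
Let $a=\delta K$. Theorem \ref{comparison} and spin-flip symmetry give $\ee e^{\oK}\leq\ee e^{M_a}$. Put
\[
g(u)=\log\ee\exp\Big(\sum_x\min(a_x,u)\,\sigma_x\Big).
\]
Except at finitely many $u$, the derivative $g'(u)$ is the mean of $\sum_{x:\,a_x>u}\sigma_x$ in the plus state with external field $\min(a_x,u)$ at $x$. This field is at most $u$ everywhere, so the FKG inequality gives $g'(u)\leq m(u)\,\#\{x:a_x>u\}$. Integrating over $u\geq0$ proves \eqref{thermo}.

At $\beta_c$, one has $m(u)\leq Cu^{1/15}$ for $d=2$ \cite{CGN} and $m(u)\leq Cu^{1/3}$ for $d\geq5$ \cite{AF}. Apply \eqref{thermo} to $\pm\lambda K$, use Markov's inequality and optimize in $\lambda>0$.
\end{proof}

\begin{rem}
Inequality \eqref{thermo} is optimal up to a factor of two in the upper limit of integration. Indeed, for $K=\frac v2\sum_{x\in\Lambda_n}\sigma_x$, its left-hand side divided by $n^d$ tends to the pressure increment $\int_0^{v/2}m(u)\,\dd u$. For $\beta<\beta_c$, the GHS inequality gives $m(u)\leq\chi u$, where $\chi$ is the susceptibility. We then recover \eqref{gcb} with the explicit constant $c=1/(2\chi)$.
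\end{rem}

\section{Bounds on entropy estimators}\label{estimators}

In this section $\beta>\beta_c$, $n\geq2$ and $N=n^d$. We put
\[
I_N(t)=\min\big\{Nt^2,\ (Nt)^{(d-1)/d}\big\}.
\]
Suppose that $K$ depends only on the spins in $\Lambda_n$ and that $\delta_x(K)\leq L/N$ for all $x$. Then \eqref{intro} gives
\begin{equation}\label{cube}
\mu\{|\oK|\geq t\}\leq2e^{-cI_N(t/L)}.
\end{equation}
We apply this to the two estimators studied in \cite{CM}. We do not claim that the resulting bounds are optimal for these particular observables.

\subsection{Plug-in estimator}

Let $k\leq n/2$. For a pattern $w$ on $\Lambda_k$, let $\cE_k(w)$ be the fraction of the $N'=(n-k+1)^d$ translates of $\Lambda_k$ inside $\Lambda_n$ on which the sample shows $w$. The empirical block entropy is $\widehat H_k=-\sum_w\cE_k(w)\log\cE_k(w)$.

\begin{thm}\label{plugin}
For every $t>0$,
\[
\mu\bigg\{\bigg|\frac{\widehat H_k}{k^d}-\ee\Big(\frac{\widehat H_k}{k^d}\Big)\bigg|\geq t\bigg\}\leq2e^{-cI_N(t/\log N)}.
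\]
If moreover $k^d\leq\frac14\log_2N$, then the same bound holds for $\mu\{|k^{-d}\widehat H_k-h(\mu)|\geq t+C/k\}$.
\end{thm}

\begin{proof}
A spin flip changes the pattern in at most $k^d$ translates. Changing one pattern moves two frequencies by $1/N'$, and so changes $\widehat H_k$ by at most $2(1+\log N')/N'$. Since $N'\geq2^{-d}N$, we can apply \eqref{cube} to $k^{-d}\widehat H_k$ with $L=C\log N$.

It remains to bound the bias. The mean of $\cE_k(w)$ is $\mu([w])$, and its variance is at most $Ck^{2d}/N$ by Corollary \ref{tails}. The function $u\log u$ is $\frac12$-H\"older on $[0,1]$. Therefore
\[
|\ee\widehat H_k-H_k|\leq C\,2^{k^d}(k^{2d}/N)^{1/4}\leq Ck^{d/2}.
\]
Divide by $k^d$, and use $d\geq2$ and \eqref{blockbias}.
\end{proof}

\subsection{Hitting times}

For $\sigma,\eta\in\Omega$, let $W_n(\sigma,\eta)$ be the smallest volume $r^d$ such that $\eta$ shows the pattern $\sigma_{\Lambda_n}$ on $x+\Lambda_n$ for some $x\in\Lambda_r$.

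\begin{thm}\label{hitting}
For every $t>0$,
\[
(\mu\otimes\mu)\Big\{(\sigma,\eta):\Big|\frac1N\log W_n(\sigma,\eta)-h(\mu)\Big|>t+\frac Cn\Big\}\leq4e^{-cI_N(t)}.
\]
\end{thm}

\begin{proof}
Let $q=\mu([\sigma_{\Lambda_n}])$ and $K=-N^{-1}\log q$. By \eqref{flip}, $\delta_x(K)\leq4d\beta/N$. Also $\ee K=H_n/N$. Thus \eqref{blockbias} and \eqref{cube} give
\[
\mu\big\{|K-h(\mu)|>t/2+C/n\big\}\leq2e^{-cI_N(t)}.
\]

Now fix $\sigma$ and $u>0$. A union bound gives $\mu\{\eta:qW_n<e^{-u}\}\leq e^{-u}$. If $W_n>v\geq1$, then the pattern is absent from a fixed family of at least $v/(2^dN)$ disjoint translates of $\Lambda_n$. By \eqref{decouple}, this has probability at most
\[
\exp\big(-v\,q\,e^{-Cn^{d-1}}/(2^dN)\big).
\]
For $v=q^{-1}\exp(C_3n^{d-1}+u)$ with $C_3$ large, this is at most $\exp(-e^u)\leq e^{-u}$. Taking $u=Nt/2$, we find that $|N^{-1}\log W_n-K|\leq t/2+C_3/n$ outside an event of probability at most $2e^{-Nt/2}$. Since $I_N(t)\leq Nt$, the theorem follows.
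\end{proof}

\appendix

\section{Proof of Lemma \ref{contours}}

We construct $\omega$ from a Glauber dynamics. The contours will be the clusters of bad blocks in space-time.

\subsection{Regular cells}

Let $\ell\geq2$ be an integer, to be fixed later. For $i\in\zz^d$, define the \emph{cell} $Q_i=\ell i+\Lambda_\ell$ and the cube $\widehat Q_i=B_{3\ell}(\ell i)$. Let $\mathbf e_1,\ldots,\mathbf e_d$ be the standard basis. The edge $\{x,x+\mathbf e_j\}$ is \emph{owned} by the cell containing $x$.

Call $i$ \emph{regular} for an edge configuration if the restriction of the configuration to $\widehat Q_i$ has exactly one cluster $\cK_i$ of diameter at least $\ell$, and $\cK_i$ meets $Q_i$. Call $i$ \emph{robust} if it is regular and stays regular when any one edge is closed. By (F2), applied to $Q_i$ and $\widehat Q_i$, regularity fails with $\phi$-probability at most $Ce^{-c\ell}$. Closing a given edge multiplies this bound by at most $1/(1-p)$. Hence
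\begin{equation}\label{robust}
\phi\{i\text{ is not robust}\}\leq C\ell^de^{-c\ell}.
\end{equation}
Regularity is used through the following property.
\begin{itemize}
\item[(R)] Let $i$ be regular and $|j-i|\leq1$. If $v\in Q_j$ lies in an open cluster of diameter at least $\ell$, then $v\in\cK_i$.
\end{itemize}
Indeed, $v$ lies in a connected open subgraph of diameter exactly $\ell$, and this subgraph is contained in $\widehat Q_i$. In particular, $\cK_i$ and $\cK_j$ intersect when $i$ and $j$ are regular neighbours.

For a finite $S\subset\zz^d$, let $S^+$ be the set of points within distance one of $S$, and let $\partial^*S=S^+\setminus S$. The \emph{filling} of $S$ is the complement of the infinite connected component of $\zz^d\setminus S$. It increases with $S$. We use a standard topological fact, see \cite{Tim}.
\begin{itemize}
\item[(T)] If $S$ is finite and $*$-connected, and $D$ is a connected component of $\zz^d\setminus S$, then $D\cap\partial^*S$ is connected.
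\end{itemize}
Let $E(S)$ consist of the edges owned by the cells of $S$ and the edges of the cubes $\widehat Q_j$, $j\in\partial^*S$.

\begin{lemma}\label{reroute}
Let $S$ be finite and $*$-connected, and suppose that all points of $\partial^*S$ are regular. Suppose that an open path visits a cell of $S$ and has both endpoints in cells of $S^+$. Then these endpoints are joined by an open path within $E(S)$.
\end{lemma}

\begin{proof}
Edges with both endpoints in cells of $S^+$ belong to $E(S)$. So we only have to replace the excursions of the path outside these cells. If there is an excursion, the path has diameter at least $\ell$. An excursion goes from some $v\in Q_j$ to some $v'\in Q_{j'}$, where $j,j'\in\partial^*S$ lie in the same component of $\zz^d\setminus S$. By (R), $v\in\cK_j$ and $v'\in\cK_{j'}$. By (T) and (R), these two sets are linked by a chain of intersecting sets $\cK_i$ with $i\in\partial^*S$. This chain uses only edges of $E(S)$.
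\end{proof}

\subsection{The dynamics}

Give the edges independent rate-one Poisson clocks on $\rr$, whose rings carry independent uniform marks in $[0,1]$. An edge $e$ is updated at a ring with mark $u$ as follows. If the endpoints of $e$ are joined by an open path avoiding $e$, then $e$ is declared open exactly when $u\leq p$. Otherwise it is declared open exactly when $u\leq p/(2-p)$. This rule is monotone in the configuration.

The \emph{upper process} in a cube $B$, started at time $t_0$, begins with all edges of $\zz^d$ open and updates only the edges of $B$. The \emph{lower process} begins with all edges closed. On $B$ these are irreducible finite Markov chains with stationary laws $\phi_B^1$ and $\phi_B^0$. As $B$ grows and $t_0$ decreases, the upper processes decrease and the lower ones increase. Every lower process lies below every upper process.

Let $\omega_t^{(R)}$ be the upper process in $B_R$ started at time $-R$, and let $\omega_t=\lim_R\omega_t^{(R)}$. By monotonicity we may first send the starting time to $-\infty$ and then let the cube grow. Hence $\omega_t$ has law $\phi$. It depends only on the clocks up to time $t$, and it lies between all lower and all upper processes.

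Fix an edge $e$ containing the origin. Let $\rho_n$ be the probability that the two processes in $B_n$ started at time $-n$ differ at $e$ at time $0$. We claim that
\begin{equation}\label{relax}
\rho_n\leq Cn^{-2d-2}\qquad\text{when $n$ is a power of $2$}.
\end{equation}
The argument is that of Martinelli and Olivieri \cite{MO}, as adapted to the random-cluster model by Harel and Spinka \cite{HS}. We include it for completeness.

By (F1), $\limsup_n\rho_n\leq Ce^{-cr}$ for each $r$, so $\rho_n\to0$. Let $1\leq r\leq n$, and consider the two processes in $B_{2n}$ started at time $-2n$. Let $G$ be the event that they agree on $B_r$ at time $-n$. Then $\pp(G^c)\leq Cr^d\rho_n$. If they differ at $e$ at time $0$, then so do the processes in $B_n$ started at time $-n$, and the latter are independent of $G$. Thus $G^c$ contributes at most $Cr^d\rho_n^2$ to $\rho_{2n}$.

On $G$, both processes equal $\omega_{-n}$ on $B_r$ at time $-n$. From then on they lie between the chains $\zeta^0\leq\zeta^1$ that start from $\omega_{-n}$ in $B_r$ and keep the outside edges closed and open respectively. The initial law of these chains lies between $\phi^0_{B_r}$ and $\phi^1_{B_r}$. So, at all times, the law of $\zeta^1$ on $B_r$ is below $\phi^1_{B_r}$ and that of $\zeta^0$ is above $\phi^0_{B_r}$. By (F1),
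\[
\rho_{2n}\leq Cr^d\rho_n^2+Ce^{-cr}.
\]
Put $\tilde\rho_n=\max(\rho_n,n^{-2d-2})$ and $r=\lceil(2/c)\log(1/\tilde\rho_n)\rceil$. For large $n$ we have $r\leq n$, and the recursion gives $\tilde\rho_{2n}\leq2^{-2d-2}\tilde\rho_n$. This proves \eqref{relax}.

\subsection{Bad blocks}

Let $J_k=[-(k+1)\ell,-k\ell]$. For a \emph{block} $b=(i,k)\in\hh$, let $\xi_b$ be the marked rings, during the interior of $J_k$, of the edges owned by $Q_i$. These variables are independent. We discard the null event that two rings are simultaneous or that a ring occurs at a multiple of $\ell$. Set $\omega(\xi)=\omega_0$.

Consider the upper and lower processes in $B_{4\ell}(\ell i)$ started at time $-(k+2)\ell$. Say that a \emph{failure} occurs at time $t$ unless they agree on $\widehat Q_i$ and $i$ is robust for their common value. The block $b$ is \emph{good} if no failure occurs during $J_k$, and \emph{bad} otherwise. The definition and monotonicity give the following.
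\begin{itemize}
\item[(L)] The variables $\xi_{b'}$ with $|b'-b|\leq4$ determine whether $b=(i,k)$ is good. If it is, they determine $\omega_t^{(R)}$ on $\widehat Q_i$ for all $t\in J_k$ and all large $R$, and $i$ is robust for these configurations.
\end{itemize}

By \eqref{robust}, a failure occurs at a given time $t\geq-(k+1)\ell$ with probability at most $C\ell^d(\rho_\ell+e^{-c\ell})$. After the first failure in $J_k$, with probability at least $c$ no clock in $B_{4\ell}(\ell i)$ rings for a time $\ell^{-d}$, and then the failure persists for that time. Integrating the failure probability over $[-(k+1)\ell,-k\ell+1]$, we get
\[
\pp\{b\text{ is bad}\}\leq\epsilon_\ell:=C\ell^{2d+1}(\rho_\ell+e^{-c\ell}).
\]
By \eqref{relax}, $\epsilon_\ell\to0$ along powers of $2$. By (L), the states of blocks in one residue class modulo $9$ are independent. Hence $j$ given blocks are all bad with probability at most $\theta^j$, where $\theta=\epsilon_\ell^{1/9^{d+1}}$.

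For $\gamma\in\cA$, let $\pi\gamma$ be its projection on $\zz^d$. Let $V(\gamma)$ be the union of the cells indexed by the filling of $(\pi\gamma)^+$. If $|\gamma|=j$, then
\[
|\partial V(\gamma)|\leq2d\,3^d\ell^{d-1}j,\qquad|V(\gamma)|\leq\ell^d(2j+1)^d.
\]
If in addition $x\in V(\gamma)$, then $\gamma$ contains a block within distance $j$ of $b(x)$. There are at most $\kappa^j$ such sets $\gamma$, where $\kappa$ depends only on $d$.

We now fix $\ell$ so that $e\theta\kappa\leq1/2$ and so that all $*$-connected components of bad blocks are almost surely finite. Let $\Gamma(\xi)$ be the family of those components that meet $\zz^d\times\{0\}$. Property (i) follows from the bounds just given. Property (ii) holds because distinct components are disjoint.

\subsection{A contour determines its edges}

\begin{lemma}\label{determine}
Let $\gamma\in\Gamma(\xi)$, and let $\xi'$ agree with $\xi$ within distance $5$ of $\gamma$. Then $\omega(\xi)$ and $\omega(\xi')$ agree on $E(S)$, for every $*$-connected component $S$ of $\{i:(i,0)\in\gamma\}$.
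\end{lemma}

\begin{proof}
Take $R$ large, and compare the processes $\omega^{(R)}$ driven by $\xi$ and by $\xi'$. By (L), a block $(j,k)$ at distance exactly one from $\gamma$ is good for both $\xi$ and $\xi'$. Throughout $J_k$, the two processes then agree on $\widehat Q_j$, and $j$ is robust.

We show by downward induction on $k$ that, throughout $J_k$, they also agree on the edges owned by $Q_i$ for all $(i,k)\in\gamma$. For large $k$ there is nothing to prove. At the initial time of $J_k$ the claim holds, because this time belongs to $J_{k+1}$ and the block $(i,k+1)$ is in $\gamma$ or at distance one from it.

Now go through the finitely many rings of these edges during $J_k$, in chronological order. The rings and marks are the same for $\xi$ and $\xi'$. Suppose that an edge $e$ owned by $Q_i$ rings, and let $S$ be the $*$-connected component of $i$ in $\{j:(j,k)\in\gamma\}$. For $j\in\partial^*S$, the block $(j,k)$ is at distance exactly one from $\gamma$. So the two configurations just before the ring agree on $E(S)$, and all points of $\partial^*S$ stay regular when $e$ is closed. By Lemma \ref{reroute}, the endpoints of $e$ are joined by an open path avoiding $e$ in one configuration if and only if they are in the other. The two updates therefore have the same outcome.

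This completes the induction. Take $t=0$ and let $R\to\infty$.
\end{proof}

\subsection{Certifying that a cluster is finite}

It remains to prove (iii) and (iv). Call $j\in\zz^d$ good or bad according to the state of the block $(j,0)$ for $\xi$. Let $x\in Q_i$ lie in a finite cluster $\cC$ of $\omega(\xi)$, and let $\xi'$ be as in (iv).

Suppose first that $\cC$ has diameter less than $\ell$. Every edge touching $\cC$ is owned by a cell $Q_j$ with $|j-i|\leq1$. If $j$ is good, this edge has the same state in $\omega(\xi)$ and $\omega(\xi')$ by (L). If $j$ is bad, then $(j,0)$ belongs to some $\gamma\in\Gamma(\xi)$ with $x\in V(\gamma)$, and Lemma \ref{determine} gives the same conclusion. So $\cC$ is also a cluster of $\omega(\xi')$.

Suppose now that $\cC$ has diameter at least $\ell$. Property (R) has the following consequence.
\begin{itemize}
\item[(R$'$)] If $\cC$ meets one cell of a connected set of good points, then it contains $\cK_j$, and so meets $Q_j$, for every $j$ in that set.
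\end{itemize}
Among the cells met by $\cC$, choose one, $Q_j$, for which the first coordinate of $j$ is maximal. By (R$'$), at least one of $j$ and $j+\mathbf e_1$ is bad. Let $S$ be the $*$-connected component of bad points containing it, so that $j\in S^+$. Let $\gamma\in\Gamma(\xi)$ contain $S\times\{0\}$, and let $D_\infty$ be the infinite component of $\zz^d\setminus S$.

On the half-line $j+\nn\mathbf e_1$, consider the point that follows the last point of $S$. It belongs to $D_\infty\cap\partial^*S$, and $\cC$ misses its cell by the choice of $j$. By (T) and (R$'$),
\begin{equation}\label{miss}
\cC\text{ meets no cell of }D_\infty\cap\partial^*S.
\end{equation}
In particular $j\notin D_\infty$. A path can enter the cells of $D_\infty$ only through a cell of $D_\infty\cap\partial^*S$. Therefore $\cC$ lies in the cells of the filling of $S$, and $\cC\subset V(\gamma)$. This proves (iii).

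Since $x\in V(\gamma)$, Lemma \ref{determine} shows that $\omega(\xi)$ and $\omega(\xi')$ agree on $E(S)$. Assume that an infinite self-avoiding path starts at $x$ and is open in $\omega(\xi')$. We first find a vertex $v$ of this path that belongs to $\cC$ and lies in a cell of $S^+\setminus D_\infty$.

If $i\in S$, take $v=x$. Otherwise $i$ lies in a finite component $D$ of $\zz^d\setminus S$. The cluster $\cC$ joins $Q_i$ to $Q_j$, so it meets a cell of $D\cap\partial^*S$. By (T) and (R$'$), it contains $\cK_{j'}$ for all $j'\in D\cap\partial^*S$. The infinite path also visits such a cell $Q_{j'}$, at some vertex $v$. The two configurations agree on $\widehat Q_{j'}$, so (R), applied to $\omega(\xi')$, gives $v\in\cK_{j'}\subset\cC$.

Starting from $v$, the path visits a cell of $S$ and then reaches a vertex $v'$ in a cell of $D_\infty\cap\partial^*S$. By Lemma \ref{reroute}, $v$ and $v'$ are joined within $E(S)$ by a path that is open in $\omega(\xi')$, hence also in $\omega(\xi)$. Thus $v'\in\cC$, which contradicts \eqref{miss}. This proves (iv), and with it Lemma \ref{contours}. \qed

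\end{document}
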